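# A short proof of the Kerov–Olshanski–Vershik theorem on harmonic analysis on the infinite symmetric group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of all the main results of Kerov, Olshanski and Vershik on the generalized regular representations $T_z$. The decomposition into irreducibles comes from one explicit map, defined on an ideal of the group algebra. For integer $z$ this map is isometric for an explicit, usually infinite, Plancherel measure, and the verification is one application of Cauchy's determinant. For non-integer $z$, disjointness follows from a law of large numbers that recovers $\{z,\bar z\}$ from a single random Young tableau.

## 1. The theorem

Let $S_\infty=\bigcup S_n$ and $G=S_\infty\times S_\infty$, and let $K\subset G$ be the diagonal. Write $\ell(w)$ for the number of cycles of $w\in S_n$. Deleting $n+1$ from its cycle defines a map $S_{n+1}\to S_n$. The projective limit $\mathfrak S$ is the space of virtual permutations.

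Throughout, $t=|z|^2$. For $z\neq0$, the Ewens measure $\mu_t$ on $\mathfrak S$ has marginals $t^{\ell(w)}/(t)_n$, where $(t)_n=\Gamma(t+n)/\Gamma(t)$. The *generalized regular representation* $T_z$ of $G$ acts on $H_z=L^2(\mathfrak S,\mu_t)$. If $f$ depends only on the coordinate $w\in S_n$ and $g_1,g_2\in S_n$, then
$$(T_z(g_1,g_2)f)(w)=z^{\ell(g_2^{-1}wg_1)-\ell(w)}f(g_2^{-1}wg_1).$$
The limiting representation $T_0$ is recalled in §3.

The irreducible representations $T^\omega$ of $G$ with a nonzero $K$-fixed vector are indexed by the Thoma simplex
$$\Omega=\Big\{\omega=(\alpha;\beta):\ \alpha_1\ge\alpha_2\ge\dots\ge0,\ \ \beta_1\ge\beta_2\ge\dots\ge0,\ \ \sum\alpha_i+\sum\beta_j\le1\Big\}.$$
For integers $p,q\ge0$, not both zero, let $\Omega(p,q)$ be the face $\alpha_1+\dots+\alpha_p+\beta_1+\dots+\beta_q=1$. Normalize its Lebesgue measure $d\omega$ so that $d\alpha\,d\beta=r^{p+q-1}dr\,d\omega$ for $(\alpha;\beta)=r\omega$. In these $p+q$ variables put
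$$V(\alpha)=\prod_{i<j}(\alpha_i-\alpha_j),\qquad R=\prod_{i,j}(\alpha_i+\beta_j),\qquad \Delta(\alpha;\beta)=\frac{V(\alpha)V(\beta)}{R}.$$
Define the measure $\sigma_{pq}=\Delta^2\,d\omega$ on $\Omega(p,q)$. It is equivalent to Lebesgue measure.

**Theorem.** *There are σ-finite Borel measures $\sigma_z$ on $\Omega$, $z\in\mathbb C$, with the following properties.*

1. *$T_z\simeq\int^\oplus T^\omega\,\sigma_z(d\omega)$. The commutant is $L^\infty(\sigma_z)$, so the decomposition is multiplicity free. The measure class of $\sigma_z$ is determined by $T_z$.*
2. *If $k\in\mathbb Z$, then $\sigma_k=\sum_{p-q=k}\sigma_{pq}$.*
3. *If $z\notin\mathbb Z$, the constant function $\mathbf 1$ is cyclic with spectral measure $\sigma_z$, and every face $\Omega(p,q)$ is $\sigma_z$-null.*
4. *$T_z\simeq T_{\bar z}$. For $z\notin\mathbb Z$ a unitary intertwiner is given by formula (9).*
5. *There are Borel sets $\Omega_z$ carrying $\sigma_z$ such that $\Omega_z\cap\Omega_{z'}=\varnothing$ whenever $z'\notin\{z,\bar z\}$. For such $z,z'$ no nonzero bounded operator intertwines $T_z$ and $T_{z'}$.*

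This contains all four main results listed in [KOV, §0.3].

### Previous work

The theorem is due to Kerov, Olshanski and Vershik [KOV], apart from the choice of density in (2) and the simultaneous choice of supports in (5). See [Ol] for a survey, and [BO2] for an exposition of the construction and of disjointness. Gorin [G] and Osinenko [Os] proved analogues for $U(\infty)$.

The hard part is the integer case, for which I know no proof other than that of [KOV, §§5–7]. That proof has three stages.

- It describes the commutant by bounded harmonic functions of a Markov chain, and uses this to split $T_k$ into blocks.
- It realizes the $K$-fixed vectors as a Hardy-type space, constructs one in each block, and finds its spectral measure by a limit transition.
- It proves that this vector is cyclic. This needs a faithful state on the commutant, a second limit transition, and uniform estimates near the singularities of the limiting density.

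Disjointness is proved in [KOV, §8] by studying likelihood ratios of measures on paths.

### What is new

None of these three stages is needed here. We write down the decomposing operator directly, by the same formula for all $z$ (§3). The main point is to allow an infinite Plancherel measure, and to define the operator on an ideal where the corresponding trace is finite. The integer case then reduces to one exact integral (Lemma 4), with no asymptotics or estimates. The cyclic vectors of [KOV] come out as a corollary (§7).

For disjointness, an explicit statistic replaces the pairwise comparison of measures and separates all parameters at once (§6).

Several ingredients are borrowed.

- The link between $z^{\ell(w)}$ and the elements $z+X_n$ below is due to Jucys [J].
- Traces that are finite only on an ideal of $\mathbb C[S_\infty]$ were studied by Vershik–Kerov and Wassermann; see [S].
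- The weak limits in Lemma 1 are a standard device; compare [Ok].
- For $q=0$, Lemma 4 is the classical Laguerre integral of a Schur polynomial. Related integrals appear in [BO1, §6], and the Cauchy–Vandermonde determinant is used for estimates in [KOV, §7].
- The passage to paths and the hook estimate in Step 1 of §6 follow [KOV, §8], and are proved again here.

The proof takes only the definition of $T_z$ from [KOV]. Its inputs are textbook facts on $S_n$, Schur functions and direct integrals, together with Thoma's theorem and Lévy's Borel–Cantelli lemma.

## 2. Preliminaries

**Finite symmetric groups** (see [M, I.7]). Let $A_n=\mathbb C[S_n]$ and $A=\bigcup A_n$. The group $G$ acts on $A$ by $a\mapsto g_1ag_2^{-1}$. Write $\|a\|_2$ for the $\ell^2$-norm of the coefficients of $a$.

For a Young diagram $\lambda$ with $n$ boxes, let $\chi^\lambda$ be the irreducible character and $e_\lambda\in A_n$ the central idempotent, with $e_\varnothing=1$. Put $A_\lambda=e_\lambda A_n$. Let $h(\lambda)=n!/\dim\lambda$ be the product of the hook lengths. The sum $A_n=\bigoplus A_\lambda$ is orthogonal, and
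$$\|ae_\lambda\|_2^2=\chi^\lambda(a^*a)/h(\lambda)\qquad(a\in A_n).\tag{1}$$

Write $\lambda\nearrow\nu$ if $\nu$ is $\lambda$ plus one box. By the branching rule, if $|\nu|=n+1$ then $e_\lambda e_\nu=0$ unless $\lambda\nearrow\nu$.

The content of a box $b=(i,j)$ is $c(b)=j-i$. The sum of all transpositions in $S_n$ acts on $A_\lambda$ by $\sum_{b\in\lambda}c(b)$. Subtracting this statement for $n$ from that for $n+1$ shows that $X_{n+1}=\sum_{j\le n}(j,n+1)$ satisfies
$$e_\lambda e_\nu X_{n+1}=c(\nu/\lambda)\,e_\lambda e_\nu\qquad(\lambda\nearrow\nu).\tag{2}$$

**Thoma's theorem** ([T]; see also [KOO]). A *character* of $S_\infty$ is a central positive definite function equal to $1$ at the identity. The space $\Omega$ is compact and metrizable in the product topology. The functions
$$\pi_1=1,\qquad \pi_m(\omega)=\sum\alpha_i^m+(-1)^{m-1}\sum\beta_j^m\quad(m\ge2)$$
are continuous and separate its points. Let $\chi^\omega(w)$ be the product of the $\pi_m(\omega)$ over the cycles of $w$, where $m$ is the cycle length. The theorem says that the $\chi^\omega$ are exactly the extreme characters, and that every character equals $\int\chi^\omega\sigma(d\omega)$ for a unique probability measure $\sigma$, its *spectral measure*.

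Let $s_\lambda(\omega)$ be the Schur function with the power sums specialized to $\pi_m(\omega)$. Frobenius' formula reads
$$\chi^\omega|_{S_n}=\sum_{|\lambda|=n}s_\lambda(\omega)\chi^\lambda.\tag{3}$$
In particular, $s_\lambda(\omega)\ge0$ and $s_\lambda(\omega)=\sum_{\nu:\lambda\nearrow\nu}s_\nu(\omega)$.

The representation $T^\omega$ acts on the Hilbert space obtained from $A$ with the form $\chi^\omega(b^*a)$. It is irreducible because $\chi^\omega$ is extreme. We write $a\xi_\omega$ for the class of $a$, so $\xi_\omega$ is a $K$-fixed unit vector.

**Direct integrals.** The sections $a\xi:\omega\mapsto a\xi_\omega$ define a measurable field of Hilbert spaces. For a σ-finite measure $\sigma$, let $\mathcal H_\sigma$ be the space of the representation $\int^\oplus T^\omega\sigma(d\omega)$. If $\sigma$ is infinite, $a\xi$ need not belong to $\mathcal H_\sigma$.

**Lemma 1.** *Every bounded $G$-intertwiner $J:\mathcal H_\sigma\to\mathcal H_{\sigma'}$ commutes with multiplication by bounded Borel functions on $\Omega$. Consequently:*

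*(a) If $\sigma\perp\sigma'$, then $J=0$. If $J$ is unitary, then $\sigma$ and $\sigma'$ are equivalent.*

*(b) The commutant of $G$ on $\mathcal H_\sigma$ is $L^\infty(\sigma)$.*

*(c) A vector of $\mathcal H_\sigma$ that is nonzero almost everywhere is cyclic.*

*Proof.* Let $\gamma_N$ be the cycle $(N+1,\dots,N+m)$. For $a,b\in A_N$ we have $\chi^\omega(b^*\gamma_Na)=\pi_m(\omega)\chi^\omega(b^*a)$. Hence $T^\omega(\gamma_N,e)\to\pi_m(\omega)$ weakly as $N\to\infty$. By dominated convergence the same holds in the direct integrals, so $J$ commutes with $\pi_m$.

The bounded Borel functions that commute with $J$ form an algebra closed under bounded pointwise limits. By Stone–Weierstrass it contains $C(\Omega)$, and hence every bounded Borel function. Indicator functions give (a).

An operator commuting with $L^\infty(\sigma)$ is decomposable [D, Part II, Ch. 2]. If it also commutes with the countable group $G$, almost all its components are scalars, by Schur's lemma. This gives (b). By (b), the projection onto a closed invariant subspace is multiplication by an indicator function, which gives (c). ∎

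## 3. The decomposing operator

Let $z\ne0$ and $n\ge1$. To a function $f\in H_z$ of the coordinate $w\in S_n$ attach
$$a=\Gamma(t)^{1/2}\sum_{w\in S_n}z^{\ell(w)}f(w)\,w^{-1}\in A_n,$$
and write $f=[a]_n$. These vectors are dense in $H_z$. For $g_1,g_2\in S_n$ we have
$$\|[a]_n\|^2=\frac{\|a\|_2^2}{\Gamma(t+n)},\qquad T_z(g_1,g_2)[a]_n=[g_1ag_2^{-1}]_n,\qquad [a]_n=[a(z+X_{n+1})]_{n+1}.\tag{4}$$
The first two formulas are immediate. The third holds because the preimages of $w$ in $S_{n+1}$ are $w$ itself, which has one more cycle, and the permutations $(j,n+1)w$, which have the same number of cycles.

For $z=0$, formulas (4) define $H_0$ and $T_0$ as an inductive limit. They are consistent because $X_{n+1}$ commutes with $S_n$ and $\|aX_{n+1}\|_2^2=n\|a\|_2^2$. Up to rescaling each level, this is the definition in [KOV, §3.4].

Now let $z$ be arbitrary. Fix a diagram $\rho$, possibly empty, and a constant $C(\rho)>0$. For $\lambda\supseteq\rho$ put
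$$C(\lambda)=C(\rho)\prod_{b\in\lambda/\rho}(z+c(b)).$$
For $n\ge1$ let $I_n$ be the sum of the $A_\lambda$ with $\lambda\supseteq\rho$ and $|\lambda|=n$. By the branching rule $I_n\subseteq I_{n+1}$. Thus $I=\bigcup I_n$ is a two-sided ideal of $A$, and it contains $e_\rho$.

**Lemma 2.** *There is a $G$-equivariant linear map $U:I\to H_z$ such that*
$$Ua=C(\lambda)[a]_n\qquad(a\in A_\lambda\subseteq I_n).$$
*For $a\in I_n$,*
$$\|Ua\|^2=\sum_{\lambda\supseteq\rho,\ |\lambda|=n}\frac{|C(\lambda)|^2}{h(\lambda)\Gamma(t+n)}\,\chi^\lambda(a^*a).\tag{5}$$

*Proof.* The formula defines an $S_n\times S_n$-equivariant map on each $I_n$. These maps are compatible: for $a\in A_\lambda$ we have $a=\sum_{\nu:\lambda\nearrow\nu}ae_\nu$, and (2) and (4) give
$$C(\lambda)[a]_n=\sum_{\nu:\lambda\nearrow\nu}C(\lambda)\big(z+c(\nu/\lambda)\big)[ae_\nu]_{n+1}=\sum_{\nu:\lambda\nearrow\nu}C(\nu)[ae_\nu]_{n+1}.$$
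Formula (5) follows from (1) and (4). ∎

**Proposition 3.** *Let $\sigma$ be a σ-finite measure on $\Omega$ such that $s_\rho>0$ almost everywhere and*
$$\int s_\lambda\,d\sigma=\frac{|C(\lambda)|^2}{h(\lambda)\Gamma(t+n)}\qquad\text{for all }\lambda\supseteq\rho\text{ with }n=|\lambda|\ge1.\tag{6}$$
*Then $Ua\mapsto a\xi$ extends to a unitary $G$-isomorphism $\overline{U(I)}\to\mathcal H_\sigma$.*

*Proof.* If $a\in I_n$, then $\chi^\lambda(a^*a)=0$ for $\lambda\not\supseteq\rho$. So (3), (5) and (6) give
$$\|Ua\|^2=\int\chi^\omega(a^*a)\,\sigma(d\omega)=\|a\xi\|^2.$$
The map is therefore a well-defined equivariant isometry. Its range contains $e_\rho\xi$, and $\|e_\rho\xi_\omega\|^2=\dim\rho\cdot s_\rho(\omega)>0$ almost everywhere. By Lemma 1(c), the map is onto. ∎

## 4. Non-integer $z$

Take $\rho=\varnothing$ and $C(\varnothing)=\Gamma(t)^{1/2}$. Then $I=A$ and $U1=\mathbf 1$. No $C(\lambda)$ vanishes, so $U(A)$ is dense and $\mathbf 1$ is cyclic.

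Since $\mathbf 1$ is a $K$-fixed unit vector, $\chi_z(w)=\langle T_z(w,e)\mathbf 1,\mathbf 1\rangle$ is a character. Let $\sigma_z$ be its spectral measure. By (3),
$$\|Ue_\lambda\|^2=\chi_z(e_\lambda)=\dim\lambda\int s_\lambda\,d\sigma_z.$$
Comparison with (5) gives (6), which here reads
$$\int s_\lambda\,d\sigma_z=\frac{\prod_{b\in\lambda}|z+c(b)|^2}{h(\lambda)\,(t)_n}.\tag{7}$$
Proposition 3 now gives
$$H_z\simeq\mathcal H_{\sigma_z}.\tag{8}$$

By (3) and (7), $\chi_z=\chi_{\bar z}$, so $\sigma_z=\sigma_{\bar z}$. Composing the isomorphisms (8) for $z$ and $\bar z$ gives the unitary intertwiner $H_z\to H_{\bar z}$:
$$[a]_n\longmapsto\prod_{b\in\lambda}\frac{\bar z+c(b)}{z+c(b)}\;[a]_n\qquad(a\in A_\lambda).\tag{9}$$
This proves part 4.

## 5. Integer $z$

Let $z=k\in\mathbb Z$. Fix $p,q\ge0$, not both zero, with $p-q=k$. Let $\rho$ be the rectangle with $p$ rows and $q$ columns, which is empty if $pq=0$. Let $\mathbb Y(p,q)$ be the set of diagrams that contain $\rho$ but not the box $(p+1,q+1)$.

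A diagram $\lambda\in\mathbb Y(p,q)$ consists of $\rho$, a diagram $\lambda^+$ to its right, and the transpose of a diagram $\lambda^-$ below it. Put
$$x_i=\lambda_i^++p-i\quad(i\le p),\qquad y_j=\lambda_j^-+q-j\quad(j\le q).$$
Abbreviate $x!=\prod x_i!$, $y!=\prod y_j!$ and $x+1=(x_1+1,\dots,x_p+1)$. We express contents, hooks and Schur functions in these coordinates.

**Contents.** Choose $C(\rho)=\prod_{i\le p}(p-i)!\prod_{j\le q}(q-j)!$. The factor $k+c(b)$ equals $p-i+m$ at $b=(i,q+m)$, and $-(q-j+m)$ at $b=(p+m,j)$. It vanishes at $b=(p+1,q+1)$. Hence, for $\lambda\supseteq\rho$,
$$C(\lambda)=\begin{cases}(-1)^{|\lambda^-|}\,x!\,y!,&\lambda\in\mathbb Y(p,q),\\[2pt] 0,&\text{otherwise.}\end{cases}\tag{10}$$

**Hooks.** In $\lambda\in\mathbb Y(p,q)$, the box $(i,j)\in\rho$ has hook length $x_i+y_j+1$. The other hooks are those of $\lambda^+$ and $\lambda^-$, whose products are $x!/V(x)$ and $y!/V(y)$ [M, I.1, Ex. 1]. Thus
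$$h(\lambda)=\frac{x!\,y!}{\Delta(x+1;y)}.\tag{11}$$

**Schur functions.** On $\Omega(p,q)$, the function $s_\lambda$ agrees with the homogeneous polynomial
$$s_\lambda(\alpha;\beta)=\sum_{\mu\subseteq\lambda}s_\mu(\alpha)\,s_{\lambda'/\mu'}(\beta).$$
This polynomial is obtained by specializing every power sum, including the first, to $\sum\alpha_i^m+(-1)^{m-1}\sum\beta_j^m$. The formula of Berele and Regev [BR] states that
$$s_\lambda(\alpha;\beta)=\begin{cases}R\,s_{\lambda^+}(\alpha)\,s_{\lambda^-}(\beta),&\lambda\in\mathbb Y(p,q),\\[2pt] 0,&(p+1,q+1)\in\lambda.\end{cases}\tag{12}$$

For completeness, here is a proof. A nonzero term in the sum requires $\mu_{p+1}=0$ and $\lambda_i-\mu_i\le q$ for all $i$. This gives the second case.

In the first case, setting $\alpha_i=-\beta_j$ removes both variables from all power sums. The result is zero, by the second case for $(p-1,q-1)$. So $R$ divides $s_\lambda$. The $\alpha$-degrees occurring in $s_\lambda$ lie between $|\lambda^+|$ and $|\lambda^+|+pq$, while those in $R$ run from $0$ to $pq$. The quotient is therefore homogeneous in $\alpha$, and can be read off from the components of top $\alpha$-degree. For $R$ this component is $(\alpha_1\cdots\alpha_p)^q$. For $s_\lambda$ it is the term $\mu=(\lambda_1,\dots,\lambda_p)$, which equals $(\alpha_1\cdots\alpha_p)^qs_{\lambda^+}(\alpha)s_{\lambda^-}(\beta)$. This proves (12).

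**Lemma 4.** *For $\lambda\in\mathbb Y(p,q)$ with $n\ge1$ boxes,*
$$\int_{\Omega(p,q)}s_\lambda\,\Delta^2\,d\omega=\frac{(x!\,y!)^2}{h(\lambda)\,\Gamma(k^2+n)}.$$

*Proof.* Let $\alpha_i,\beta_j$ be independent random variables on $(0,\infty)$ with densities $u^{x_i}e^{-u}/x_i!$ and $u^{y_j}e^{-u}/y_j!$. We first show that $\Delta(\alpha;\beta)$ is integrable and
$$\mathbb E\,\Delta(\alpha;\beta)=\Delta(x+1;y).\tag{13}$$

By symmetry we may assume $p\ge q$. Up to a nonzero constant depending only on $p$ and $q$, the function $\Delta(\alpha;\beta)$ is the Cauchy–Vandermonde determinant
$$\det\Big[\frac1{\alpha_i+\beta_1},\ \dots,\ \frac1{\alpha_i+\beta_q},\ 1,\ \alpha_i,\ \dots,\ \alpha_i^{k-1}\Big]_{i=1}^p .$$
Indeed, $R$ times this determinant is a nonzero polynomial, antisymmetric in $\alpha$ and in $\beta$, of the same degree as $V(\alpha)V(\beta)$.

The factors in each term of the determinant are positive and independent, so we may take expectations entry by entry. Since $\alpha_i+\beta_j$ has a gamma distribution of shape $x_i+y_j+2$,
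$$\mathbb E\,\frac1{\alpha_i+\beta_j}=\frac1{x_i+y_j+1}.$$
Also $\mathbb E\,\alpha_i^m=(x_i+1)\cdots(x_i+m)$, which column operations turn into $(x_i+1)^m$. We obtain the same determinant evaluated at $(x+1;y)$. This proves (13).

Now write the expectation as an integral over $\mathbb R_+^{p+q}$, and put $r=\sum\alpha_i+\sum\beta_j$. Fold the integral onto the cone $\mathcal C$ where $\alpha$ and $\beta$ are both decreasing. Since $\Delta$ is antisymmetric in each set of variables, (13) becomes
$$x!\,y!\,\Delta(x+1;y)=\int_{\mathcal C}\det[\alpha_i^{x_j}]\,\det[\beta_i^{y_j}]\,\Delta\,e^{-r}\,d\alpha\,d\beta .$$
By (12) and the bialternant formula for Schur polynomials, the product of the two determinants is $s_\lambda\Delta$. The function $s_\lambda\Delta^2$ is homogeneous of degree $n+k^2-p-q$. Integrating over $r$ therefore gives
$$x!\,y!\,\Delta(x+1;y)=\Gamma(k^2+n)\int_{\Omega(p,q)}s_\lambda\,\Delta^2\,d\omega .$$
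Now apply (11). ∎

**Proof of parts 1 and 2.** By Lemma 4 and (10), the measure $\sigma_{pq}$ satisfies (6) for $\lambda\in\mathbb Y(p,q)$. For all other $\lambda\supseteq\rho$, both sides of (6) vanish by (10) and (12). Moreover $s_\rho=R>0$ almost everywhere. Proposition 3 gives
$$H_{pq}:=\overline{U(I)}\simeq\mathcal H_{\sigma_{pq}}.$$

By (10), $H_{pq}$ is the closure of the increasing union of the spaces
$$U(I_n)=\bigoplus_{\lambda\in\mathbb Y(p,q),\ |\lambda|=n}[A_\lambda]_n .$$
Every nonempty diagram lies in exactly one $\mathbb Y(p,q)$ with $p-q=k$: take $(p+1,q+1)$ to be the first box of content $-k$ that it misses. So for each $n$, the spaces $U(I_n)$ attached to the various $(p,q)$ are mutually orthogonal and sum to $[A_n]_n$. Hence $H_k=\bigoplus_{p-q=k}H_{pq}$.

The measure $\sigma_{pq}$ is carried by the set $\Omega^\circ(p,q)$ of points of $\Omega(p,q)$ whose $p+q$ coordinates are all positive. These sets are pairwise disjoint. Therefore $H_k\simeq\mathcal H_{\sigma_k}$ with $\sigma_k=\sum_{p-q=k}\sigma_{pq}$. Together with (8) and Lemma 1(a),(b), this proves parts 1 and 2. ∎

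## 6. Disjointness

We use Lévy's Borel–Cantelli lemma [W, Theorem 12.15]:

> Let $(\mathcal F_n)$ be a filtration and let $B_n\in\mathcal F_{n+1}$. Almost surely, the sums $\sum_{m<n}1_{B_m}$ and $\sum_{m<n}P(B_m\mid\mathcal F_m)$ either both stay bounded, or both tend to infinity with ratio tending to $1$.

Consider paths $\varnothing=\tau_0\nearrow\tau_1\nearrow\cdots$, with their natural filtration. For $\omega\in\Omega$, let $P_\omega$ be the probability measure that gives each initial segment $(\tau_0,\dots,\tau_n)$ the mass $s_{\tau_n}(\omega)$. It exists by the remark after (3). By a monotone class argument, $\omega\mapsto P_\omega(E)$ is Borel for every Borel set $E$ of paths.

Let $z\notin\mathbb Z$ and put $P_z=\int P_\omega\,\sigma_z(d\omega)$. By (7), $P_z$ is a Markov chain with transition probabilities
$$P_z(\lambda\to\nu)=\frac{|z+c(\nu/\lambda)|^2}{t+n}\cdot\frac{h(\lambda)}{h(\nu)},\qquad n=|\lambda|.\tag{14}$$

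**Step 1: almost surely, every box is eventually added.** Adding the box $(i,j)$ creates a hook of length $1$ and lengthens $i+j-2$ hooks by one. So $h(\lambda)/h(\nu)\ge2^{-i-j}$. Whenever this box can be added to $\tau_n$, it is therefore added with conditional probability at least
$$\frac{2^{-i-j}\,|z+j-i|^2}{t+n}.$$
These bounds have infinite sum over $n$, but the box is added at most once. By Lévy's lemma, almost surely no box stays addable forever. If $\bigcup\tau_n$ missed a box, a missing box with $i+j$ minimal would stay addable forever from some time on. This proves the claim.

**Step 2: the path determines $\{z,\bar z\}$.** Fix $d\in\{0,1\}$. At most one box of content $d$ can be added to a diagram $\lambda$. Put $\theta_d(\lambda)=h(\lambda)/h(\nu)$ if adding it gives $\nu$, and put $\theta_d(\lambda)=0$ if there is no such box.

Let $N_d(n)$ be the number of boxes of content $d$ in $\tau_n$. By Step 1, $N_d(n)\to\infty$ almost surely. Lévy's lemma and (14) then give
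$$N_d(n)\sim|z+d|^2\sum_{m<n}\frac{\theta_d(\tau_m)}{t+m}.$$
The sum diverges, so we may replace $t+m$ by $m+1$. Thus, $P_z$-almost surely,
$$\lim_{n\to\infty}\frac{N_d(n)}{\sum_{m<n}\theta_d(\tau_m)/(m+1)}=|z+d|^2\qquad(d=0,1).\tag{15}$$
The left side depends only on the path. The two numbers $|z|^2$ and $|z+1|^2$ determine $\{z,\bar z\}$.

**Step 3: the supports.** Let $E_z$ be the Borel set of paths that eventually contain every box and satisfy (15). Put
$$\Omega_z=\{\omega:P_\omega(E_z)=1\}.$$
Since $P_z(E_z)=1$, we have $\sigma_z(\Omega_z)=1$. For non-integer $z'\notin\{z,\bar z\}$, the sets $E_z$ and $E_{z'}$ are disjoint, and hence so are $\Omega_z$ and $\Omega_{z'}$.

If $\omega\in\Omega(p,q)$, then by (12) $P_\omega$-almost every path misses the box $(p+1,q+1)$. So $\Omega_z$ meets no face $\Omega(p,q)$. This completes part 3.

For $k\in\mathbb Z$ put $\Omega_k=\bigcup_{p-q=k}\Omega^\circ(p,q)$. These sets are disjoint from one another and from every $\Omega_z$ with $z\notin\mathbb Z$. Part 5 now follows from Lemma 1(a). The theorem is proved. ∎

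## 7. Complement: the cyclic vectors of [KOV]

When $pq\ge2$ the measure $\sigma_{pq}$ is infinite, because $(\alpha_p+\beta_q)^{-2}$ is not integrable near $\alpha_p=\beta_q=0$. So the natural $K$-fixed section $\xi$ does not belong to $\mathcal H_{\sigma_{pq}}$. This explains why these blocks have no obvious $K$-fixed vector.

The section $R\xi$ is square integrable for all $p,q$, since $R^2\Delta^2=V(\alpha)^2V(\beta)^2$. Let $v_{pq}\in H_{pq}$ be the corresponding vector. It is $K$-fixed, and it is cyclic by Lemma 1(c). Its spectral measure is proportional to $V(\alpha)^2V(\beta)^2d\omega$.

To identify it, take $\lambda\in\mathbb Y(p,q)$ with $n\ge1$ boxes, and the unit vector
$$\eta_\lambda=\sqrt{\Gamma(k^2+n)/n!}\;h(\lambda)\,[e_\lambda]_n .$$
Repeat the folding argument of Lemma 4 with $V(\alpha)V(\beta)$ in place of $\Delta$. Taking expectations entry by entry gives $\mathbb E\,V(\alpha)V(\beta)=V(x)V(y)$, and so
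$$\langle v_{pq},\eta_\lambda\rangle=\frac{\sqrt{n!\,\Gamma(k^2+n)}}{C(\lambda)}\int R\,s_\lambda\,d\sigma_{pq}=(-1)^{|\lambda^-|}\,\frac{\sqrt{n!\,\Gamma(k^2+n)}}{\Gamma(k^2+pq+n)}\,V(x)V(y).$$
This is exactly the formula in [KOV, Theorem 6.2.1]. Thus Theorems 6.2.1, 6.2.2 and 7.1.1 of [KOV], on which the original proof rests, also follow.

## References

[BR] A. Berele, A. Regev, *Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras*, Adv. Math. 64 (1987), 118–175.

[BO1] A. Borodin, G. Olshanski, *Harmonic functions on multiplicative graphs and interpolation polynomials*, Electron. J. Combin. 7 (2000), R28; arXiv:math/9912124.

[BO2] A. Borodin, G. Olshanski, *Representations of the Infinite Symmetric Group*, Cambridge University Press, 2017.

[D] J. Dixmier, *Von Neumann Algebras*, North-Holland, 1981.

[G] V. Gorin, *Disjointness of representations arising in harmonic analysis on the infinite-dimensional unitary group*, Funct. Anal. Appl. 44 (2010), 92–105; arXiv:0805.2660.

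[J] A.-A. A. Jucys, *Symmetric polynomials and the center of the symmetric group ring*, Rep. Math. Phys. 5 (1974), 107–112.

[KOO] S. Kerov, A. Okounkov, G. Olshanski, *The boundary of the Young graph with Jack edge multiplicities*, Int. Math. Res. Not. 1998, no. 4, 173–199.

[KOV] S. Kerov, G. Olshanski, A. Vershik, *Harmonic analysis on the infinite symmetric group*, Invent. Math. 158 (2004), 551–642; arXiv:math/0312270.

[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[Ok] A. Okounkov, *On the representations of the infinite symmetric group*, J. Math. Sci. 96 (1999), 3550–3589; arXiv:math/9803037.

[Ol] G. Olshanski, *An introduction to harmonic analysis on the infinite symmetric group*, arXiv:math/0311369.

[Os] A. Osinenko, *Harmonic analysis on the infinite-dimensional unitary group*, Zap. Nauchn. Sem. POMI 390 (2011), 237–285.

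[S] N. Safonkin, *Semifinite harmonic functions on branching graphs*, arXiv:2108.07850.

[T] E. Thoma, *Die unzerlegbaren, positiv-definiten Klassenfunktionen der abzählbar unendlichen, symmetrischen Gruppe*, Math. Z. 85 (1964), 40–61.

[W] D. Williams, *Probability with Martingales*, Cambridge University Press, 1991.
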